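\documentclass[pra,onecolumn,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\aop}{\hat a}
\newcommand{\Nop}{\hat N}
\newcommand{\sigZ}{\hat\sigma_z}
\newcommand{\sigX}{\hat\sigma_x}
\newcommand{\HR}{\hat H_{n\mathrm R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title{Large orders and ultimate accuracy of the multiphoton dispersive expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dispersive Hamiltonian of the $n$-photon Rabi model is constructed to all orders in the coupling $g$, without the rotating-wave approximation. For $n\ge3$, its large-order behavior is determined exactly, including the prefactor. The coefficient of $g^{2m}$ grows like $[(n-2)m]!$, so the expansion diverges at every nonzero coupling. The divergence is governed by an explicit action $S\propto(\omega_o/g)^{2/(n-2)}$, which depends on the oscillator frequency $\omega_o$ but not on the qubit frequency. Error bounds are proved at every order. They hold for every self-adjoint extension, for every sufficiently large Fock-space truncation, and in the presence of Kerr-type stabilizing terms. At the optimal order, the energy of a fixed low-photon level is obtained with an error of at most $e^{-S/2}$, and its dynamics is reproduced for times up to $e^{S/2}$, both up to powers of $S$. The exponent is shown to be optimal by constructing two self-adjoint extensions whose time evolutions separate on this same time scale. The dispersive Hamiltonian therefore remains valid essentially for as long as the model determines the dynamics uniquely.
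\end{abstract}

\maketitle

\section{Introduction}

A qubit that is far detuned from an oscillator shifts the oscillator's levels without exchanging energy with it. This dispersive regime of the Rabi and Jaynes-Cummings (JC) models~\cite{JC} underlies qubit readout and bosonic control in circuit quantum electrodynamics~\cite{Blais}. It is usually described by a second-order Schrieffer-Wolff (SW) transformation~\cite{Bravyi}, with or without the rotating-wave approximation (RWA)~\cite{Zueco}.

Interactions that create or destroy $n$ quanta at once can now be engineered in superconducting circuits and trapped ions~\cite{Chang,Saner}. Felicetti \textit{et al.}~\cite{Felicetti} derived the second-order dispersive Hamiltonian for two-photon coupling, and Ayyash and Ashhab~\cite{AA} obtained it for every $n$. The latter work, which is our starting point, found cross-Kerr and self-Kerr terms that are polynomials in the photon number. It assessed their validity numerically and through a heuristic critical photon number. Beyond second order, all Kerr coefficients of the one-photon JC model are known~\cite{Smith}, and the convergence radius for the one-photon Rabi model has been estimated~\cite{Charif}. General schemes for constructing effective Hamiltonians have also appeared recently~\cite{Meguebel,Guo}.

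For $n\ge3$, however, it is not clear what such an expansion approximates. The $n$-photon Rabi Hamiltonian is not essentially self-adjoint~\cite{Lo,Braak}. Fischer \textit{et al.}~\cite{FKBL} recently classified its self-adjoint extensions, of which there are infinitely many. In the related problem of higher-order squeezing, different truncations, or different ways of removing a stabilizing term, select different extensions~\cite{Trunc,FBL}. To our knowledge, neither the large-order behavior of the dispersive expansion nor its accuracy in the face of this ambiguity has been determined.

In this paper, we settle both questions for fixed low-photon levels. We find the exact large-order behavior of the expansion [Eq.~\eqref{eq:BW}]. We bound its error at every order, uniformly over the ways of completing the model at high photon number [Eqs.~\eqref{eq:spec} and~\eqref{eq:dyn}]. This replaces the $O(g^4)$ error of the second-order theory by an exponentially small one. We then prove that the exponent cannot be improved [Eqs.~\eqref{eq:gap} and~\eqref{eq:separate}]. The link between large orders and tunneling goes back to the work of Bender and Wu on the anharmonic oscillator~\cite{BenderWu}, made rigorous in Ref.~\cite{HarrellSimon}. The idea that optimal truncation gives exponentially long stability times is familiar from Refs.~\cite{Nekhoroshev,Abanin}. Those results do not cover the present model, and we give direct proofs.

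Section~\ref{sec:background} recalls the second-order theory and the ambiguity of the model. In Sec.~\ref{sec:orders}, we construct the expansion and find its large-order behavior. Section~\ref{sec:accuracy} presents the error bounds and their optimality, and we conclude in Sec.~\ref{sec:conc}. Appendix~\ref{app:paths} contains the combinatorial part of the large-order analysis. Appendices~\ref{app:upper} and~\ref{app:lower} prove the upper and lower bounds, respectively.

\section{Background}\label{sec:background}

In this section, we fix the notation and recall the two earlier results on which we build.

\subsection{Second-order dispersive Hamiltonian}

With $\hbar=1$ and $\Nop=\aop^\dagger\aop$, the $n$-photon Rabi model is defined by
\begin{equation}\label{eq:H}
\HR=\omega_o\Nop+\frac{\omega_q}{2}\sigZ+g\,\sigX(\aop^{\dagger n}+\aop^n),
\end{equation}
where $\omega_o,g>0$ and $\omega_q\ge0$. It acts on finite superpositions of the bare states $\ket{s,j}$, where $s=\pm1$ is the eigenvalue of $\sigZ$ and $j$ is the photon number. Let $\Delta_n=\omega_q-n\omega_o$ and $\Sigma_n=\omega_q+n\omega_o$. Up to a constant, the diagonal second-order Hamiltonian of Ref.~\cite{AA} is
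\begin{equation}\label{eq:second}
\omega_o\Nop+\frac{\omega_q}{2}\sigZ+\frac{\chi_n+\xi_n}{2}\,\sigZ\{\aop^n,\aop^{\dagger n}\}+\frac{\chi_n-\xi_n}{2}\,[\aop^n,\aop^{\dagger n}],
\end{equation}
with $\chi_n=g^2/\Delta_n$ and $\xi_n=g^2/\Sigma_n$. The anticommutator and the commutator are polynomials in $\Nop$ of degrees $n$ and $n-1$.

\subsection{Self-adjoint extensions and stabilization}

For $n\ge3$, Eq.~\eqref{eq:H} has self-adjoint extensions labeled by $2n\times2n$ unitary matrices, each with a purely discrete spectrum~\cite{FKBL}. Choosing one amounts to imposing a boundary condition at infinite photon number. In practice, one instead truncates the Fock space or adds a stabilizing term,
\begin{equation}\label{eq:HTheta}
\hat H_\Theta=\HR+\Theta(\Nop),\qquad \Theta\ge0 .
\end{equation}
The choice made in Ref.~\cite{AA} is $\Theta=\eta g\,\aop^{\dagger m_n}\aop^{m_n}$, with $m_n=\lfloor n/2\rfloor+1$ and a small $\eta>0$. Our error bounds cover all three procedures.

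\section{Dispersive Hamiltonian to all orders}\label{sec:orders}

We now extend Eq.~\eqref{eq:second} to arbitrary order. Higher orders contain resonances that are absent at second order, so we assume throughout that
\begin{equation}\label{eq:nonres}
\nu=\frac{\omega_q}{n\omega_o}\ \text{ is not an odd integer.}
\end{equation}
We measure the distance from these resonances by $\rho=\frac14\min_{l\ \mathrm{odd}}|ln\omega_o-\omega_q|$, which satisfies $0<\rho\le n\omega_o/4$.

\subsection{Reduction to a chain}

Fix a bare state $\ket{s,j}$, with energy $E_0=j\omega_o+s\omega_q/2$. The interaction connects it only to the chain of states
\begin{equation}
\ket{l}=\ket{(-1)^ls,\ j+nl},\qquad l\ge l_{\min}=-\lfloor j/n\rfloor .
\end{equation}
On this chain, $\HR-E_0$ is tridiagonal. Its diagonal entries are $D_l$, and its entry between sites $l-1$ and $l$ is $g\sqrt{\beta_l}$, where
\begin{equation}\label{eq:Dbeta}
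D_l=\begin{cases}n\omega_o\,l,& l\text{ even},\\ n\omega_o(l-s\nu),& l\text{ odd},\end{cases}
\qquad\quad
\beta_l=\prod_{i=0}^{n-1}(j+nl-i).
\end{equation}
By Eq.~\eqref{eq:nonres}, the $D_l$ are distinct, and $|D_l|\ge4\rho$ for $l\ne0$. An SW transformation therefore diagonalizes each chain order by order. Its diagonal entries are the nondegenerate Rayleigh-Schr\"odinger series, which we write as $E_0+\eps$ with $\eps=\sum_{m\ge1}E_m(s,j)\,x^m$ and $x=g^2$.

As in the continued-fraction treatment of the Rabi model~\cite{Schweber}, we eliminate all sites other than $l=0$. This gives $\eps=\Pi(x,\eps)$, where $\Pi=\Pi_\uparrow+\Pi_\downarrow$ and
\begin{equation}\label{eq:CF}
\Pi_\uparrow=\cfrac{-x\beta_1}{D_1-\eps-\cfrac{x\beta_2}{D_2-\eps-\cdots}},\qquad
\Pi_\downarrow=\cfrac{-x\beta_0}{D_{-1}-\eps-\cfrac{x\beta_{-1}}{D_{-2}-\eps-\cdots}} .
\end{equation}
Both fractions are read as formal series in $x$. The second terminates automatically, since $\beta_{l_{\min}}=0$. Lagrange inversion yields every coefficient,
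\begin{equation}\label{eq:Lagrange}
E_m=\sum_{k=1}^m\frac1k\,[x^m\eps^{k-1}]\,\Pi(x,\eps)^k,
\end{equation}
where the bracket extracts the coefficient of the indicated monomial.

\subsection{Higher-order Kerr polynomials}

Equation~\eqref{eq:Lagrange} is homogeneous of degree $m$ in the $\beta_l$, and the $D_l$ do not depend on $j$. Hence $E_m(s,j)$ is a polynomial in $j$ of degree at most $nm$. The substitution $(s,j)\to(-s,-1-j)$ sends $D_l\to-D_{-l}$ and $\beta_l\to(-1)^n\beta_{1-l}$. It thus exchanges the two fractions up to signs, and we obtain
\begin{equation}\label{eq:reflect}
E_m(-1,j)=-(-1)^{nm}E_m(+1,-1-j).
\end{equation}
The dispersive Hamiltonian through order $g^{2M}$ then reads
\begin{equation}\label{eq:Hdisp}
\hat H^{[M]}_{\rm Disp}=\omega_o\Nop+\frac{\omega_q}{2}\sigZ+\sum_{m=1}^Mg^{2m}\left[\sigZ P_m^+(\Nop)+P_m^-(\Nop)\right],
\end{equation}
with $P_m^\pm(j)=[E_m(+1,j)\mp E_m(-1,j)]/2$. We denote its eigenvalue on $\ket{s,j}$ by $E^{[M]}$. By Eq.~\eqref{eq:reflect}, the cross-Kerr polynomial $P_m^+$ has parity $(-1)^{nm}$ in $\Nop+\frac12$. The self-Kerr polynomial $P^-_m$ has the opposite parity, and therefore degree at most $nm-1$.

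The first two orders are
\begin{align}
E_1(+1,j)&=\frac{\beta_1}{\Delta_n}+\frac{\beta_0}{\Sigma_n},\\
E_2(+1,j)&=-\left(\frac{\beta_1}{\Delta_n}+\frac{\beta_0}{\Sigma_n}\right)\left(\frac{\beta_1}{\Delta_n^2}+\frac{\beta_0}{\Sigma_n^2}\right)-\frac{1}{2n\omega_o}\left(\frac{\beta_1\beta_2}{\Delta_n^2}-\frac{\beta_0\beta_{-1}}{\Sigma_n^2}\right).\label{eq:fourth}
\end{align}
The first line reproduces Eq.~\eqref{eq:second}, and the second gives the fourth-order correction for every $n$. As a check, Eq.~\eqref{eq:fourth} vanishes for $n=1$ and $\omega_q=0$, as it must for a displaced oscillator.

\subsection{Large-order behavior}

For $n\le2$, the interaction is relatively bounded with respect to $\Nop$, and the series converges for small $g$~\cite{Kato}. Within the RWA, it converges for small $g$ at every $n$, since it is then the expansion of an eigenvalue of a $2\times2$ matrix. From now on, we keep the counter-rotating terms and take
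\begin{equation}
d=n-2\ge1 .
\end{equation}

Two scales will appear. The first is the photon number $N_*$ at which the hopping energy $2gN^{n/2}$ reaches the bare energy $\omega_oN$. The second is the discrete WKB action~\cite{Braun} for tunneling out to $N_*$:
\begin{equation}\label{eq:S}
N_*=\left(\frac{\omega_o}{2g}\right)^{2/d},\qquad
S=\frac2n\int_0^{N_*}\arccosh\left[\left(\frac{N_*}{N}\right)^{d/2}\right]\dd N
=\frac{N_*}{n}B\!\left(\tfrac1d,\tfrac12\right)=A\left(\frac{\omega_o}{g}\right)^{2/d}.
\end{equation}
Here, $B$ is the Euler beta function and $A=B(\frac1d,\frac1d)/2n$. We use Eq.~\eqref{eq:S} only as a definition and make no WKB approximation.

The growth of $E_m$ comes from $\Pi_\uparrow$. We rewrite this fraction as
\begin{equation}\label{eq:w}
\Pi_\uparrow=-\frac{x\beta_1}{D_1-\eps}\sum_{m\ge0}\mu_mx^m,\qquad
\sum_{m\ge0}\mu_mx^m=\cfrac{1}{1-\cfrac{xw_1}{1-\cfrac{xw_2}{1-\cdots}}},\qquad
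w_k=\frac{\beta_{k+1}}{(D_k-\eps)(D_{k+1}-\eps)} .
\end{equation}
The number $\mu_m$ is a sum over paths of $m$ up steps and $m$ down steps that start at height zero and never go below it. Each up step to height $k$ carries the weight $w_k$~\cite{Flajolet}.

In App.~\ref{app:paths}, we prove the following asymptotic formula. Let $w_k$ be any nonzero real numbers with $w_k=\kappa[k^d+bk^{d-1}+O(k^{d-2})]$ and $\kappa>0$. Then
\begin{equation}\label{eq:paths}
\mu_m\sim w_1\cdots w_m\sqrt{\frac{d}{2\pi m}}\;Z^{\,dm+b+d/2},\qquad Z=\frac{2d}{B(\frac1d,\frac1d)},
\end{equation}
where $\sim$ means that the ratio tends to one as $m\to\infty$. For $w_k=k$, $k^2$ and $k(k+1)$, Eq.~\eqref{eq:paths} reproduces the classical asymptotics of $(2m-1)!!$, the secant numbers and the tangent numbers. The formula for pure powers, $w_k=k^d$, was put forward by Kot\v{e}\v{s}ovec~\cite{OEIS}, and we claim no priority for that case.

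At $\eps=0$, the weights in Eq.~\eqref{eq:w} have the required form, with $\kappa=n^d/\omega_o^2$ and $b=j+(n-1)/2+s\nu$. We also show in App.~\ref{app:paths} that the term $k=1$ dominates Eq.~\eqref{eq:Lagrange}. Therefore
\begin{equation}\label{eq:Emproduct}
E_m\sim-\frac{\beta_1}{D_1}\mu_{m-1}\sim-\frac{(j+nm)!}{j!}\,\frac{D_m}{(D_1\cdots D_m)^2}\sqrt{\frac{d}{2\pi m}}\;Z^{\,dm+\gamma},\qquad \gamma=j+\frac12+s\nu .
\end{equation}
Separating the odd factors gives $D_1\cdots D_m\sim(n\omega_o)^m\,m!\,\sqrt\pi\,(m/2)^{-s\nu/2}/\Gamma(\frac{1-s\nu}{2})$. Using Stirling's formula and $nZ/d=1/A$, we arrive at our first main result,
\begin{equation}\label{eq:BW}
E_m(s,j)\,g^{2m}\sim-\,\omega_o\,\frac{n\,d\;\Gamma\!\left(\frac{1-s\nu}{2}\right)^2}{\pi(2\pi)^{3/2}\,j!\,(2n)^{s\nu}A^{\gamma}}\;\frac{\Gamma(dm+\gamma)}{S^{dm}} .
\end{equation}

The prefactor never vanishes. The dispersive series thus has zero radius of convergence for every level, every $n\ge3$ and every nonresonant qubit frequency. Increasing the detuning does not cure the divergence, because $\omega_q$ enters only the prefactor and $\gamma$. The right-hand side of Eq.~\eqref{eq:BW} is smallest near $m=S/d$, which suggests where to stop the expansion.

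\section{Accuracy of the dispersive description}\label{sec:accuracy}

Having found that the expansion diverges, we now determine what its partial sums say about the spectrum and the dynamics. In this section and in Apps.~\ref{app:upper} and~\ref{app:lower}, we set $\omega_o=1$. The letter $C$ denotes positive constants that depend only on $n$, $j$ and $\nu$. All statements hold for $0<g<g_0$, where $g_0$ depends only on the same parameters. We write $X\lesssim X'$ for $X\le CS^CX'$.

\subsection{Error bounds for spectra and dynamics}

We allow any stabilizing term $\Theta\ge0$, possibly depending on $g$, that is small on the lowest levels:
\begin{equation}\label{eq:Thetacond}
\Theta(N)\le\rho\quad\text{for } N\le j+n\nu .
\end{equation}
This includes $\Theta=0$ and, for small $g$, the term of Ref.~\cite{AA} with any $0\le\eta\le1$. We absorb $\Theta$ into the bare energies. That is, $E^{[M]}$ is computed with $E_0\to E_0+\Theta(j)$ and $D_l\to D_l+\Theta(j+nl)-\Theta(j)$.

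We call a self-adjoint operator $\hat H'$ a \emph{realization} if it acts as $\hat H_\Theta$ on every bare state with at most $N_*$ photons. Nothing is assumed about its action on the other states. Every self-adjoint extension is a realization, and so is every Fock-space truncation at $N_*+n$ photons or more.

In App.~\ref{app:upper}, we cut the chain a bounded number of sites below $N_*$. We show that the resulting finite matrix has an eigenvalue $\bar E$ and an eigenvector $\ket\psi$ that satisfy
\begin{gather}
|\bar E-E^{[M]}|\le CM^C\,\frac{\Gamma\big(d(M+1)\big)}{S^{d(M+1)}}\qquad\text{for all }M\ge1,\label{eq:remainder}\\
\big\|\ket\psi-\ket{s,j}\big\|\le Cg,\qquad\big\|(\hat H_\Theta-\bar E)\ket\psi\big\|\lesssim e^{-S/2}.\label{eq:quasimode}
\end{gather}
For $\Theta=0$ and large $M$, the bound~\eqref{eq:remainder} is within a power of $M$ of the first omitted term, by Eq.~\eqref{eq:BW}.

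All realizations act identically on $\ket\psi$. Hence $\|(\hat H'-E^{[M]})\ket\psi\|\le\delta_M$, where
\begin{equation}
\delta_M=CM^C\,\frac{\Gamma\big(d(M+1)\big)}{S^{d(M+1)}}+CS^Ce^{-S/2}.
\end{equation}
We normalize $\ket\psi$ by $\langle s,j|\psi\rangle=1$, so its norm is at least one. The spectral theorem and the inequality $|e^{-iat}-e^{-ia't}|\le|a-a'||t|$ then give our second main result. For every realization, every $M\ge1$ and every time $t$,
\begin{gather}
\dist\big(E^{[M]},\spec\hat H'\big)\le\delta_M,\label{eq:spec}\\
\Big\|\Big(e^{-i\hat H't}-e^{-iE^{[M]}t}\Big)\ket{s,j}\Big\|\le Cg+\delta_M|t| .\label{eq:dyn}
\end{gather}
By linearity, Eq.~\eqref{eq:dyn} extends to any fixed finite superposition of bare states evolving under $\hat H^{[M]}_{\rm Disp}$. The term $Cg$ accounts for the dressing of the initial state and is absent if one starts from $\ket\psi$.

For $M=1$, we have $\delta_1=O(g^4)$. This proves that Eq.~\eqref{eq:second} has error $O(g^4)$ for every self-adjoint extension. With the stabilizing term of Ref.~\cite{AA}, its error is $\Theta(j)+O(\eta g^3+g^4)$. A much smaller error is reached at the order
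\begin{equation}\label{eq:Mstar}
M_*=\lfloor S/d\rfloor-1,\qquad\text{for which}\qquad |\bar E-E^{[M_*]}|\lesssim e^{-S},\qquad \delta_{M_*}\lesssim e^{-S/2},
\end{equation}
by Stirling's formula. The guaranteed time of validity thus grows from order $g^{-4}$ to $e^{S/2}$, up to a power of $S$.

\subsection{Optimality of the exponent}

The smallest term of the series has size $e^{-S}$, so one might expect that $e^{-S/2}$ could be improved to $e^{-S}$. This is not possible uniformly over realizations. Physically, a state beyond the barrier can be resonant with $\ket{s,j}$, and the splitting is then set by the tunneling amplitude and not by its square.

To state this precisely, let $\Theta=0$. For each $0<g<g_0$, we construct in App.~\ref{app:lower} two self-adjoint extensions $\hat H_1$ and $\hat H_2$ of $\HR$. The first has $\bar E$ as an exact eigenvalue. The second leaves the chain of $\ket{s,j}$ invariant, and its restriction to this chain obeys
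\begin{equation}\label{eq:gap}
\dist\big(E^{[M_*]},\spec\hat H_2|_{\rm chain}\big)\ge\frac{e^{-S/2}}{CS^C}.
\end{equation}
Moreover,
\begin{equation}\label{eq:separate}
\Big\|\Big(e^{-i\hat H_1t}-e^{-i\hat H_2t}\Big)\ket{s,j}\Big\|\ge1\qquad\text{for some } 0<t\lesssim e^{S/2}.
\end{equation}

This is our third main result. At the time in Eq.~\eqref{eq:separate}, any predicted state vector is at a distance of at least $1/2$ from one of the two evolutions. No description that is independent of the extension, perturbative or otherwise, can therefore outlast $\hat H^{[M_*]}_{\rm Disp}$ by more than a power of $S$.

\subsection{Three- and four-photon interactions}

For the two lowest interaction orders, Eq.~\eqref{eq:S} becomes
\begin{equation}
n=3:\quad N_*=\frac{\omega_o^2}{4g^2},\quad S=\frac{\omega_o^2}{6g^2};\qquad\qquad
n=4:\quad N_*=\frac{\omega_o}{2g},\quad S=\frac{\pi\omega_o}{8g}.
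\end{equation}
At $g=0.02\,\omega_o$, one of the couplings considered in Ref.~\cite{AA}, we have $N_*=625$ and $S\approx417$ for $n=3$. For $n=4$, the same coupling gives only $N_*=25$ and $S\approx20$. These numbers indicate scales and are not numerical error bars, since we have not evaluated the constants $C$.

The scale $N_*$ differs from the critical photon number $\propto|\Delta_n/g|^{2/n}$ of Ref.~\cite{AA}. The latter estimates which Fock states are weakly dressed. The former is parametrically larger at weak coupling, and it marks how much of the Hamiltonian suffices to predict a low-photon level with the accuracy of Eq.~\eqref{eq:Mstar}.

\section{Summary and Conclusions}\label{sec:conc}

We extended the multiphoton dispersive Hamiltonian from second order to all orders. For $n\ge3$, we proved that the expansion diverges and found its exact large-order behavior. We also proved that its optimal truncation describes low-photon levels with an error of at most $e^{-S/2}$, up to a power of $S$, however the model is completed above $N_*$ photons. Two explicit self-adjoint extensions show that this exponent is optimal. Although the $n$-photon Rabi model does not define a unique dynamics, it therefore makes unambiguous predictions for low-photon states over an exponentially long time, and the dispersive Hamiltonian captures these predictions.

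Our results concern one qubit and one oscillator, at a fixed level $j$ and a fixed nonresonant frequency ratio. The constants are not uniform in $j$ or near the resonances excluded by Eq.~\eqref{eq:nonres}, and the powers of $S$ have not been optimized. The multiqubit and multimode models of Ref.~\cite{AA} do not reduce to scalar chains, so their treatment requires additional arguments.

\appendix

\section{Combinatorics of the large orders}\label{app:paths}

In this appendix, we prove Eq.~\eqref{eq:paths} and the first relation in Eq.~\eqref{eq:Emproduct}. Both sides of Eq.~\eqref{eq:paths} scale as $\kappa^m$, so we take $\kappa=1$ in its proof.

Let $V(u,v)$ be the total weight of the nonnegative paths with $u$ up steps and $v$ down steps, where $0\le v\le u$. We write $h=u-v$, $\tau=u+v$ and $z=v/u$. With $w_0=0$ and $V(u,-1)=0$,
\begin{equation}\label{eq:Vrec}
V(u,v)=w_hV(u-1,v)+V(u,v-1),\qquad V(u,0)=w_1\cdots w_u,\qquad \mu_m=V(m,m).
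\end{equation}
We construct an approximate solution of this recurrence and then control the accumulated error.

\subsection{Profile functions}

For $0\le q\le1$, let $p=1-q$, and define
\begin{equation}
\varrho(y)=\frac{[y(1-y)]^{1/d-1}}{d},\qquad U_\uparrow(q)=\int_0^q(1-y)\varrho(y)\,\dd y,\qquad U_\downarrow(q)=\int_0^qy\varrho(y)\,\dd y .
\end{equation}
Differentiation shows that $U_\uparrow-U_\downarrow=(pq)^{1/d}$. We relate $q$ to $z$ by $z=U_\downarrow/U_\uparrow$.

The ratio $z/(1+z)$ is the mean of $y$ on $[0,q]$ with weight $\varrho$. This mean is at most $q/2$, because $\varrho(y)\ge\varrho(q-y)$ for $0<y\le q/2$. Thus
\begin{equation}\label{eq:qlower}
q\ge\frac{2z}{1+z},\qquad\text{or equivalently}\qquad \Lambda:=q-zp\ge z .
\end{equation}
Since $\dd z/\dd q=(1-z)\Lambda/(d\,pq)>0$ for $0<q<1$, the relation defines an increasing function $q(z)$ from $[0,1]$ onto $[0,1]$. We also define
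\begin{equation}
\zeta(z)=\frac{q^{1/d}}{U_\uparrow}=\frac{1-z}{p^{1/d}},\qquad\zeta(0)=1,\qquad\zeta(1)=Z .
\end{equation}

These functions are regular at both endpoints. Near $q=0$, the quantities $U_\uparrow/q^{1/d}$ and $U_\downarrow/q^{1+1/d}$ are analytic in $q$, and $z=q/(d+1)+O(q^2)$. Near $q=1$, the quantity $U_\uparrow$ is analytic in $p^{1/d}$, and $1-z=(pq)^{1/d}/U_\uparrow$ has a simple zero in that variable. Hence $q/z$, $\Lambda/z$ and $\zeta$ are positive analytic functions of $z$ on the closed interval $[0,1]$. The functions
\begin{equation}
\Phi=d\ln\zeta-z+z\ln\frac zq,\qquad\Psi=\frac12\ln\frac{d\,z}{\Lambda}+\left(b+\frac d2\right)\ln\zeta
\end{equation}
are then analytic on $[0,1]$, and both vanish at $z=0$. With primes denoting derivatives in $z$, we have $\zeta'/\zeta=zq'/(d\,q)=zp/[(1-z)\Lambda]$ and $\Lambda'=(1+z)q'-p$. It follows that
\begin{equation}\label{eq:transport}
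\Phi'=\ln\frac zq,\qquad\Phi''=\frac1z-\frac{q'}q,\qquad
\Lambda\Psi'=\frac{q}{2z}-\frac{(q+z^2p)q'}{2q}+\frac{bzp}{1-z}.
\end{equation}

\subsection{Approximate solution}

We take
\begin{equation}
\tilde V(u,v)=w_1\cdots w_u\,\frac{u^v}{v!}\,e^{u\Phi(z)+\Psi(z)},\qquad R=V/\tilde V .
\end{equation}
Then $R(u,0)=1$. By Stirling's formula, $\tilde V(m,m)$ is asymptotic to the right-hand side of Eq.~\eqref{eq:paths}. It therefore suffices to show that $R(m,m)\to1$.

Equation~\eqref{eq:Vrec} becomes $R(u,v)=c_\uparrow R(u-1,v)+c_\downarrow R(u,v-1)$, where $c_\uparrow=w_h\tilde V(u-1,v)/\tilde V(u,v)$ and $c_\downarrow=\tilde V(u,v-1)/\tilde V(u,v)$. We set $c_\uparrow=0$ at $h=0$ and $c_\downarrow=0$ at $v=0$. Taylor's theorem gives, uniformly in $0\le z\le1$,
\begin{align}
c_\downarrow&=q\left[1+\frac1u\left(\frac{\Phi''}{2}-\Psi'\right)+O(u^{-2})\right],\\
c_\uparrow&=\frac{w_h}{w_u}\,\zeta^{-d}\left[1+\frac1u\left(\frac{z^2\Phi''}{2}-\frac z2+z\Psi'\right)+O(u^{-2})\right].
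\end{align}
For all $h\ge0$, we have $w_h=h^d+bh^{d-1}+O((h+1)^{d-2})$. Hence
\begin{equation}
\frac{w_h}{w_u}\,\zeta^{-d}=p+\frac1u\,\frac{bzp}{1-z}+O(r),\qquad r=\frac{1}{\tau(h+1)},
\end{equation}
where $p/(1-z)=(1-z)^{d-1}\zeta^{-d}$ is bounded and $u^{-2}=O(r)$. The terms of order $1/u$ in $c_\uparrow+c_\downarrow$ cancel by Eq.~\eqref{eq:transport}, so $c_\uparrow+c_\downarrow=1+O(r)$.

For large $\tau$, the coefficient $c_\uparrow$ is negative only at the finitely many heights with $w_h<0$. There it is $O(u^{-d})=O(r)$. The probabilities $\tilde p=|c_\uparrow|/(|c_\uparrow|+c_\downarrow)$ and $\tilde q=1-\tilde p$ therefore satisfy
\begin{equation}\label{eq:probs}
c_\uparrow=\tilde p+O(r),\qquad c_\downarrow=\tilde q+O(r),\qquad \tilde q=q\,[1+O(1/\tau)] .
\end{equation}

\subsection{Accumulated error}

Consider the random walk that moves from $(u,v)$ to $(u-1,v)$ with probability $\tilde p$ and to $(u,v-1)$ with probability $\tilde q$. It stays in the region $0\le v\le u$, and each step lowers $\tau$ by one. We stop it at $\tau=T$, where $T$ is larger than a suitable constant. We need two estimates for this walk.

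First, the expected sum of $r$ along the walk is $O(T^{-1/2})$, for any starting point. Since $p(1)=0$, there is a $c>0$ such that $\tilde p\le1/10$ whenever $h\le c\tau$. Define
\begin{equation}
\mathcal L=\frac{\sqrt{h+1}}{\tau}+\frac{3}{\sqrt{c\tau}} .
\end{equation}
The expected increase of $\mathcal L$ in one step is at least
\begin{equation}
\frac{\tilde q/3-\tilde p}{\tau\sqrt{h+1}}+\frac{3}{2\sqrt c\,\tau^{3/2}}\ \ge\ \frac r5 .
\end{equation}
For $h\le c\tau$, the inequality follows from $\tilde q/3-\tilde p\ge1/5$. For $h>c\tau$, it follows from $r\le1/(\tau\sqrt{h+1})\le c^{-1/2}\tau^{-3/2}$. Summing over the steps proves the estimate, because $0<\mathcal L=O(T^{-1/2})$ throughout.

Second, a walk from $(m,m)$ is likely to end on the line $v=0$. Equations~\eqref{eq:qlower} and~\eqref{eq:probs} give $\tilde q\ge3v/(2\tau)$. Each step thus multiplies the expectation of $v$ by at most $1-3/(2\tau)\le(1-1/\tau)^{3/2}$. The probability of ending with $v\ne0$ is consequently at most $m(T/2m)^{3/2}$.

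Now let $R_\tau$ be the maximum of $|R|$ over $T\le u+v\le\tau$. We telescope the recurrence along the walk and use Eq.~\eqref{eq:probs} and the first estimate. This gives
\begin{equation}\label{eq:telescope}
\big|R(u,v)-\mathbb E\,R(\text{end point})\big|\le C'T^{-1/2}R_{u+v},
\end{equation}
with $C'$ independent of $T$. For a fixed $T$ with $C'T^{-1/2}\le1/2$, we obtain $R_\tau\le R_T+R_\tau/2$. Hence $R$ is bounded. Returning to Eq.~\eqref{eq:telescope} with general $T$, the second estimate and $R(u,0)=1$ yield
\begin{equation}
R(m,m)-1=O\big(T^{-1/2}+T^{3/2}m^{-1/2}\big).
\end{equation}
The choice $T=\lceil m^{1/4}\rceil$ completes the proof of Eq.~\eqref{eq:paths}.

\subsection{From path sums to energies}

We follow a standard argument for factorially divergent series~\cite{EBender}. Write $\Pi=\sum_{m\ge1}\Pi_m(\eps)x^m$ and let $|\eps|\le\rho$. The finite fraction $\Pi_\downarrow$ contributes at most exponentially growing terms to $\Pi_m$. By Eq.~\eqref{eq:paths}, we then have $\Pi_m(0)\sim-\beta_1\mu_{m-1}/D_1$, with $\mu_{m-1}$ evaluated at $\eps=0$.

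The moduli of the weights $w_k(\eps)$ are bounded by $\beta_{k+1}/[(|D_k|-\rho)(|D_{k+1}|-\rho)]$. These majorants again satisfy the hypothesis of Eq.~\eqref{eq:paths}, with $b$ increased by $2\rho/(n\omega_o)\le1/2$. Hence there are constants $C_0$ and $\theta$ such that
\begin{equation}
|\Pi_m(\eps)|\le G_m:=C_0(\kappa Z^d)^m\,m!^{\,d}\,m^\theta,\qquad G_m=O\big(m^{1/2}|\Pi_m(0)|\big).
\end{equation}
For $1\le i\le m/2$, we have $i!(m-i)!/(m-1)!=i/\binom{m-1}{i-1}\le i\,2^{1-i}$. This implies $\sum_{i=1}^{m-1}G_iG_{m-i}\le C_1G_{m-1}$ for some $C_1$. By induction, the $k$-fold convolution of $G$ at $m$ is at most $C_1^{k-1}G_{m-k+1}$.

Cauchy's estimate in $\eps$ now bounds the terms $k\ge2$ of Eq.~\eqref{eq:Lagrange}. Since $G_{m}/G_{m-1}$ grows like $m^d$,
\begin{equation}
|E_m-\Pi_m(0)|\le\sum_{k=2}^m(C_1/\rho)^{k-1}G_{m-k+1}=O(G_{m-1})=O\big(m^{1/2-d}|\Pi_m(0)|\big).
\end{equation}
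As $d\ge1$, this proves $E_m\sim\Pi_m(0)$ and hence Eq.~\eqref{eq:Emproduct}.

\section{Derivation of the error bounds}\label{app:upper}

In this appendix, we prove Eqs.~\eqref{eq:remainder} and~\eqref{eq:quasimode}. The idea is to add the sites of the chain one at a time. Each new site changes the eigenvalue by an exponentially small function of $x$, which is analytic in a disk that shrinks with the length of the chain.

\subsection{Truncated chains at complex coupling}

Let $\tilde D_l=D_l+\Theta(j+nl)-\Theta(j)$, and use $\tilde D_l$ in place of $D_l$ in Eqs.~\eqref{eq:CF} and~\eqref{eq:w}. We hold $\Theta$ fixed and treat $x$ as a complex variable. By Eq.~\eqref{eq:Thetacond}, $|\tilde D_l-D_l|\le\rho$ for $l\le\nu$. For $l>\nu$, we have $D_l>0$ and $\tilde D_l\ge D_l-\rho$. Thus
\begin{equation}
|\tilde D_l-\eps|\ge|D_l|-2\rho\ge2\rho\qquad(l\ne0,\ |\eps|\le\rho).
\end{equation}
This is the only property of $\Theta$ that we use, so all constants are independent of $\Theta$. It implies that $|w_k|\le\kappa(k+k_0)^d$ for all $k\ge1$, where $k_0$ is a sufficiently large fixed integer with $k_0>j/n$.

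Let $k_*=N_*/n$, so that $4g^2\kappa=k_*^{-d}$. Cut the chain after site $L$, and define
\begin{equation}
x_L=\frac1{4\kappa(L+k_0)^d},\qquad\theta_k=\left(\frac{k+k_0}{L+k_0}\right)^d,\qquad\lambda_k=\frac{1+\sqrt{1-\theta_k}}{2}\qquad(1\le k\le L).
\end{equation}
For $|x|\le x_L$, we have $|xw_k|\le\theta_k/4\le1/4$. The tails of the truncated fraction are $F^L_L=1$ and $F^L_k=1/(1-xw_kF^L_{k+1})$, and downward induction gives $|F^L_k|\le2$.

The denominators of the fraction obey $Q_0=Q_1=1$ and $Q_{k+1}=Q_k-xw_kQ_{k-1}$. The usual identities for convergents read
\begin{equation}\label{eq:convergents}
\prod_{k=1}^LF_k^L=\frac1{Q_L},\qquad F_1^L-F_1^{L-1}=\frac{\prod_{k=1}^{L-1}xw_k}{Q_LQ_{L-1}} .
\end{equation}
The $\lambda_k$ decrease with $k$ and satisfy $\lambda_k=1-\theta_k/(4\lambda_k)$. Upward induction therefore gives
\begin{equation}\label{eq:Qratio}
|Q_{k+1}/Q_k|\ge\lambda_k\ge\tfrac12\qquad(1\le k\le L).
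\end{equation}
For real $x$ and $\eps$, the same induction shows that these ratios are positive.

Let $\varphi(y)=\arccosh(y^{-d/2})$ and $S_0=2\int_0^1\varphi\,\dd y$, so that $S=S_0k_*$. The function $\varphi$ is decreasing and has a logarithmic singularity at zero. Comparing the sum with the integral, we find
\begin{equation}\label{eq:Omega}
\Omega_L:=\prod_{k=1}^{L-1}\frac{\theta_k}{4\lambda_k^2}=\exp\left[-2\sum_{k=1}^{L-1}\varphi\!\left(\frac{k+k_0}{L+k_0}\right)\right]\le CL^Ce^{-S_0L}.
\end{equation}
Equations~\eqref{eq:convergents} and~\eqref{eq:Qratio} give $|F_1^L-F_1^{L-1}|\le\Omega_L$.

The truncated self-energy $\Pi^L=\Pi_\downarrow-x\beta_1F_1^L/(\tilde D_1-\eps)$ is $O(|x|)$. There is thus a constant $L_0$ such that $|\Pi^L|\le\rho/4$ for $L\ge L_0$, $|x|\le x_L$ and $|\eps|\le\rho$. By Cauchy's estimate, $\Pi^L$ is a contraction of the disk $|\eps|\le\rho/2$ with constant $1/2$. Its fixed point $\eps_L(x)$ is analytic for $|x|<x_L$, continuous up to the boundary and real for real $x$. Comparing successive fixed points gives
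\begin{equation}\label{eq:increment}
|\eps_L(x)-\eps_{L-1}(x)|\le2\sup_{|\eps|\le\rho}|\Pi^L-\Pi^{L-1}|\le CL^Ce^{-S_0L}\qquad(L>L_0,\ |x|\le x_L).
\end{equation}
Since $\Pi^L$ and $\Pi$ agree through order $x^L$, the Taylor coefficients of $\eps_L$ equal $E_m$ for $m\le L$.

\subsection{Remainder of the series}

Let $K=\lfloor k_*\rfloor-k_0$, which is the largest $L$ with $x_L\ge g^2$. Site $K$ has $j+nK\le N_*$ photons. We define $\bar E=E_0+\Theta(j)+\eps_K(g^2)$.

Let $\mathcal T_M$ denote the Taylor polynomial of degree $M$. Set $f_{L_0}=\eps_{L_0}$ and $f_L=\eps_L-\eps_{L-1}$ for $L>L_0$. At $x=g^2$,
\begin{equation}\label{eq:split}
\bar E-E^{[M]}=\sum_{L_0\le L\le K}(f_L-\mathcal T_Mf_L)-\sum_{L>K}\mathcal T_Mf_L,
\end{equation}
where the second sum has finitely many nonzero terms. Let $\|f_L\|$ be the maximum of $|f_L|$ on $|x|\le x_L$. Every term of Eq.~\eqref{eq:split} is bounded in modulus by $(M+2)\|f_L\|(g^2/x_L)^{M+1}$. For $L\le K$, this follows from Cauchy's estimate and the Schwarz lemma. For $L>K$, it follows from Cauchy's estimate and $g^2>x_L$.

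Using $g^2/x_L=[(L+k_0)/k_*]^d$ and Eq.~\eqref{eq:increment}, and shifting the summation index by $k_0$, we obtain
\begin{equation}
|\bar E-E^{[M]}|\le\frac{C(M+2)}{k_*^{d(M+1)}}\sum_{L\ge1}L^{d(M+1)+C}e^{-S_0L}.
\end{equation}
For $a\ge1$, the sum of $L^ae^{-S_0L}$ is at most the corresponding integral plus the maximum of the summand. It is therefore at most $C\,\Gamma(a+1)S_0^{-a}$. This proves Eq.~\eqref{eq:remainder}.

\subsection{Dressed state}

Take $L=K$, $x=g^2$ and $\eps=\eps_K(g^2)$. The eigenvector of the truncated chain has components $\psi_0=1$ and $\psi_l=-g\sqrt{\beta_l}\,F_l^K\psi_{l-1}/(\tilde D_l-\eps)$ for $1\le l\le K$. Its finitely many components with $l<0$ follow from $\Pi_\downarrow$ in the same way and are $O(g)$. For $1\le l\le K$,
\begin{equation}
\psi_l^2=\frac{x\beta_1}{(\tilde D_1-\eps)(\tilde D_l-\eps)}\prod_{k=1}^{l-1}xw_k\prod_{k=1}^l(F_k^K)^2\le Cg^2\prod_{k=1}^{l-1}\theta_k .
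\end{equation}
We have $\theta_k\le1/2$ for $k+k_0\le(K+k_0)/2$ and $\theta_k\le1$ otherwise. Hence $\sum_{l\ge1}\psi_l^2\le Cg^2$, which is the first part of Eq.~\eqref{eq:quasimode}.

At the last site, Eqs.~\eqref{eq:convergents}--\eqref{eq:Omega} give the stronger bound
\begin{equation}\label{eq:psiK}
\psi_K^2\le C\,\Omega_K\lesssim e^{-S}.
\end{equation}
Finally, $(\hat H_\Theta-\bar E)\ket\psi=g\sqrt{\beta_{K+1}}\,\psi_K\ket{K+1}$. This proves the second part of Eq.~\eqref{eq:quasimode}.

\section{Self-adjoint extensions that saturate the bounds}\label{app:lower}

In this appendix, we prove Eqs.~\eqref{eq:gap} and~\eqref{eq:separate}. We keep the notation of App.~\ref{app:upper}, with $\Theta=0$, $x=g^2$ and $\eps=\bar E-E_0$. We take $k_0$ large enough from the outset that $D_k>2\rho$ and $w_k\ge\kappa(k-k_0)^d$ for all $k\ge k_0$ and all real $|\eps|\le\rho$. Fixed powers of $1/g$ are powers of $S$ up to a constant, so they are absorbed by the symbol $\lesssim$.

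We study real solutions of the recurrence
\begin{equation}\label{eq:rec}
g\sqrt{\beta_{l+1}}\,y_{l+1}+(D_l-\eps)y_l+g\sqrt{\beta_l}\,y_{l-1}=0 .
\end{equation}
The first solution, $\psi^\infty$, agrees with $\psi$ for $l\le K$, has $\psi^\infty_{K+1}=0$, and satisfies Eq.~\eqref{eq:rec} for all $l\ge l_{\min}$. The second, $Y$, has $Y_0=0$ and $g\sqrt{\beta_1}\,Y_1=1$, and satisfies Eq.~\eqref{eq:rec} for $l>l_{\min}$. Their Wronskian is constant,
\begin{equation}\label{eq:Wronskian}
g\sqrt{\beta_{l+1}}\,\big(\psi^\infty_lY_{l+1}-\psi^\infty_{l+1}Y_l\big)=1 .
\end{equation}

\subsection{Growth under the barrier}

Comparing Eq.~\eqref{eq:rec} with the recurrence for $Q_k$ gives
\begin{equation}\label{eq:Y}
Y_{k+1}^2=\frac{D_1-\eps}{D_{k+1}-\eps}\;\frac{Q_k^2}{x\beta_1\prod_{i=1}^kxw_i}\qquad(k\ge0).
\end{equation}
To bound $Q_k$ from above for $k_0\le k\le K$, define
\begin{equation}
\bar\theta_k=\left(\frac{k-k_0}{k_*}\right)^d\le4xw_k,\qquad\bar\lambda_k=\frac{1+\sqrt{1-\bar\theta_k}}{2},\qquad X_k=Q_{k+1}-(1-\bar\lambda_k)Q_k .
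\end{equation}
The $Q_k$ are positive and the $\bar\lambda_k$ decrease. For $k>k_0$, it follows that
\begin{equation}
X_k=\bar\lambda_kQ_k-xw_kQ_{k-1}\le\bar\lambda_k\big[Q_k-(1-\bar\lambda_k)Q_{k-1}\big]\le\bar\lambda_kX_{k-1}.
\end{equation}
Equation~\eqref{eq:Qratio} gives $Q_k\le2Q_{k+1}$, so $X_k\ge(2\bar\lambda_k-1)Q_{k+1}\ge k_*^{-1/2}Q_k/2$. Since $X_{k_0}\le C$, we obtain $Q_k\lesssim\prod_{i=k_0+1}^k\bar\lambda_i$. Inserting this into Eq.~\eqref{eq:Y} and using the monotonicity of $\varphi$, we find
\begin{equation}\label{eq:Ybound}
Y_{k+1}^2\lesssim\prod_{i=k_0+1}^k\frac{4\bar\lambda_i^2}{\bar\theta_i}=\exp\left[2\sum_{i=k_0+1}^k\varphi\!\left(\frac{i-k_0}{k_*}\right)\right]\le e^{S}\qquad(k_0\le k\le K).
\end{equation}
The finitely many components with $l\le k_0$ are bounded by fixed powers of $1/g$.

\subsection{Solutions beyond the barrier}

We next show that every real solution satisfies
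\begin{equation}\label{eq:tail}
\sum_{l\ge K}y_l^2\lesssim y_K^2+y_{K+1}^2 .
\end{equation}
Square summability at fixed $g$ is known~\cite{Braak,FKBL}, but we need the dependence on $g$. We use a Tur\'an determinant, a standard tool for Jacobi matrices~\cite{Swiderski}.

Let $\phi_l=(-1)^l\sqrt{D_l-\eps}\;y_l$ and $\alpha_l=\sqrt{xw_l}$. Equation~\eqref{eq:rec} becomes $\phi_l=\alpha_l\phi_{l+1}+\alpha_{l-1}\phi_{l-1}$. The quantity $T_l=\alpha_l\phi_l^2-\phi_l\phi_{l-1}+\alpha_{l-1}\phi_{l-1}^2$ then obeys
\begin{equation}\label{eq:Turan}
T_{l+1}-T_l=\left(\alpha_{l+1}-\frac{\alpha_l^2}{\alpha_{l-1}}\right)\phi_{l+1}^2+\left(\frac{\alpha_l}{\alpha_{l-1}}-1\right)\phi_l\phi_{l+1}.
\end{equation}
We have $\alpha_l=\frac12(l/k_*)^{d/2}[1+c/l+O(l^{-2})]$, where $c$ and the implied constant are bounded uniformly in $g$. The two coefficients in Eq.~\eqref{eq:Turan} are therefore $O(\alpha_l/l^2)$ and $O(1/l)$.

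Let $z_l=(l-k_0)/k_*$ and suppose that $z_l>1$. Both $\alpha_l$ and $\alpha_{l+1}$ lie between $z_l^{d/2}/2$ and $Cz_l^{d/2}$. Hence
\begin{equation}\label{eq:Tlower}
T_{l+1}\ge\tfrac12\big(z_l^{d/2}-1\big)\big(\phi_l^2+\phi_{l+1}^2\big),\qquad
|T_{l+1}-T_l|\le C\big(l^{-2}+r_l\big)T_{l+1},\qquad r_l=\frac{1}{l(\sqrt{z_l}-1)} .
\end{equation}
For $z_l\le2$, we have $r_l\le3/(l-k_0-k_*)$. For $z_l>2$, we have $r_l\le Ck_*^{1/2}l^{-3/2}$. We can thus choose $K'$, with $K'-K$ bounded, such that the factor $C(l^{-2}+r_l)$ is at most $1/2$ for $l\ge K'$ and $\sum_{l\ge K'}r_l\le C\ln k_*$.

Multiplying the bounds in Eq.~\eqref{eq:Tlower} gives $T_l\lesssim T_{K'}$ for all $l\ge K'$. The same equation gives $y_l^2\le Cr_lT_{l+1}$, so $\sum_{l\ge K'}y_l^2\lesssim T_{K'}$. Between $K$ and $K'$ there are boundedly many steps, and $\alpha_l$ is bounded above and away from zero there. These steps cost only a constant factor, which proves Eq.~\eqref{eq:tail}.

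Combining Eqs.~\eqref{eq:psiK}, \eqref{eq:Ybound} and~\eqref{eq:tail} with Eq.~\eqref{eq:quasimode}, we conclude that
\begin{equation}\label{eq:norms}
\big\|\ket{\psi^\infty}-\ket{s,j}\big\|\le Cg,\qquad\|Y\|\lesssim e^{S/2}.
\end{equation}

\subsection{Construction of the extensions}

We use von Neumann's theorem, which states that a densely defined symmetric operator commuting with complex conjugation has a self-adjoint extension~\cite{ReedSimon}. Enlarge the domain of $\HR$ by the real vector $\ket{\psi^\infty}$, on which it acts as multiplication by $\bar E$. The resulting operator is symmetric and commutes with conjugation in the bare basis. Let $\hat H_1$ be any of its self-adjoint extensions. Then $\bar E$ is an eigenvalue of $\hat H_1$, and
\begin{equation}\label{eq:H1}
\big\|\big(e^{-i\hat H_1t}-e^{-i\bar Et}\big)\ket{s,j}\big\|\le Cg\qquad\text{for all }t .
\end{equation}

For the second extension, define the Green's matrix $\hat{\mathcal G}$ on the chain by $\mathcal G_{kl}=\psi^\infty_{\min(k,l)}Y_{\max(k,l)}$. It is real and symmetric. Bounding its operator norm by its Hilbert-Schmidt norm and using Eq.~\eqref{eq:norms}, we obtain
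\begin{equation}
\|\hat{\mathcal G}\|\le\sqrt2\,\|\psi^\infty\|\,\|Y\|\lesssim e^{S/2}.
\end{equation}
Equations~\eqref{eq:rec} and~\eqref{eq:Wronskian} give the matrix identities $(\HR-\bar E)\hat{\mathcal G}=\hat{\mathcal G}(\HR-\bar E)=\hat{\mathbb I}$, in which all sums are finite. The first shows that $\hat{\mathcal G}$ is injective, so $\bar E+\hat{\mathcal G}^{-1}$ is self-adjoint. The second shows that this operator extends $\HR$ on the chain. We define $\hat H_2$ as its direct sum with any self-adjoint extensions on the remaining chains.

On the chain of $\ket{s,j}$, the spectrum of $\hat H_2$ is at a distance $1/\|\hat{\mathcal G}\|$ from $\bar E$. Since $|\bar E-E^{[M_*]}|\lesssim e^{-S}$, this proves Eq.~\eqref{eq:gap}. With $t_0=4\|\hat{\mathcal G}\|$, the spectral theorem also gives
\begin{equation}
\frac1{t_0}\int_0^{t_0}\mathrm{Re}\,\bra{s,j}e^{-i(\hat H_2-\bar E)t}\ket{s,j}\,\dd t\le\frac{\|\hat{\mathcal G}\|}{t_0}=\frac14 .
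\end{equation}
At some time $0<t\le t_0$, we therefore have $\|(e^{-i\hat H_2t}-e^{-i\bar Et})\ket{s,j}\|\ge\sqrt{3/2}$. Together with Eq.~\eqref{eq:H1}, this proves Eq.~\eqref{eq:separate} for small $g$.

\begin{thebibliography}{99}
\bibitem{JC} E.~T. Jaynes and F.~W. Cummings, Proc. IEEE \textbf{51}, 89 (1963).
\bibitem{Blais} A. Blais, A.~L. Grimsmo, S.~M. Girvin, and A. Wallraff, Rev. Mod. Phys. \textbf{93}, 025005 (2021).
\bibitem{Bravyi} S. Bravyi, D.~P. DiVincenzo, and D. Loss, Ann. Phys. \textbf{326}, 2793 (2011).
\bibitem{Zueco} D. Zueco, G.~M. Reuther, S. Kohler, and P. H\"anggi, Phys. Rev. A \textbf{80}, 033846 (2009).
\bibitem{Chang} C.~W.~S. Chang \textit{et al.}, Phys. Rev. X \textbf{10}, 011011 (2020).
\bibitem{Saner} S. Saner \textit{et al.}, arXiv:2409.03482.
\bibitem{Felicetti} S. Felicetti, D.~Z. Rossatto, E. Rico, E. Solano, and P. Forn-D\'iaz, Phys. Rev. A \textbf{97}, 013851 (2018).
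\bibitem{AA} M. Ayyash and S. Ashhab, Phys. Rev. A \textbf{112}, 023713 (2025), arXiv:2503.21089.
\bibitem{Smith} K.~C. Smith, A. Bhattacharya, and D.~J. Masiello, Phys. Rev. A \textbf{104}, 013707 (2021).
\bibitem{Charif} M. Charif and L. Zielinski, Opuscula Math. \textbf{41}, 301 (2021).
\bibitem{Meguebel} M. Meguebel, M. Federico, L. Garbe, N. Belabas, and N. Fabre, arXiv:2605.14100.
\bibitem{Guo} T.-C. Guo, arXiv:2611.22014.
\bibitem{Lo} C.~F. Lo, K.~L. Liu, and K.~M. Ng, Europhys. Lett. \textbf{42}, 1 (1998).
\bibitem{Braak} D. Braak, arXiv:2401.02370.
\bibitem{FKBL} F. Fischer, F. Knapp, D. Burgarth, and D. Lonigro, arXiv:2607.22378.
\bibitem{Trunc} S. Ashhab \textit{et al.}, \textit{Finite-dimensional approximations of generalized squeezing}, arXiv:2508.09041.
\bibitem{FBL} F. Fischer, D. Burgarth, and D. Lonigro, arXiv:2605.21355.
\bibitem{BenderWu} C.~M. Bender and T.~T. Wu, Phys. Rev. \textbf{184}, 1231 (1969); Phys. Rev. D \textbf{7}, 1620 (1973).
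\bibitem{HarrellSimon} E. Harrell and B. Simon, Duke Math. J. \textbf{47}, 845 (1980).
\bibitem{Nekhoroshev} N.~N. Nekhoroshev, Russ. Math. Surv. \textbf{32}(6), 1 (1977).
\bibitem{Abanin} D. Abanin, W. De Roeck, W.~W. Ho, and F. Huveneers, Commun. Math. Phys. \textbf{354}, 809 (2017).
\bibitem{Schweber} S. Schweber, Ann. Phys. \textbf{41}, 205 (1967).
\bibitem{Kato} T. Kato, \textit{Perturbation Theory for Linear Operators} (Springer, Berlin, 1995), Chap.~VII.
\bibitem{Braun} P.~A. Braun, Rev. Mod. Phys. \textbf{65}, 115 (1993).
\bibitem{Flajolet} P. Flajolet, Discrete Math. \textbf{32}, 125 (1980).
\bibitem{OEIS} V. Kot\v{e}\v{s}ovec, formulas in \textit{The On-Line Encyclopedia of Integer Sequences}, A216966 and related entries (cited from memory).
\bibitem{EBender} E.~A. Bender, J. London Math. Soc. (2) \textbf{9}, 451 (1975).
\bibitem{Swiderski} G. \'Swiderski, Constr. Approx. \textbf{48}, 301 (2018).
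\bibitem{ReedSimon} M. Reed and B. Simon, \textit{Methods of Modern Mathematical Physics II} (Academic Press, New York, 1975), Theorem~X.3.
\end{thebibliography}

\end{document}
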